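\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{The exact range of convergence of the discrete Aubry--Mather model in the continuous limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
Su and Thieullen approximate the cell equation of a Tonelli Hamiltonian by a discrete Lax--Oleinik equation with time step $\tau$ and discount $\delta$. They prove convergence along a subsequence when $\delta=0$, and convergence to the vanishing discount solution when $\tau/\delta\to0$. We show that, in dimension $d\geq2$, their scheme converges for every Tonelli Hamiltonian if and only if $\tau/\delta$ has a finite limit, and we compute the limiting solution. For Frenkel--Kontorova models the same holds with $\tau^2/\delta$. Without discount the subsequence cannot be removed: for some real analytic Frenkel--Kontorova model, no choice of discrete weak KAM solutions converges. In dimension one the scheme always converges modulo constants. We also find the leading term of the error on the effective Hamiltonian, and a variational condition satisfied by all limits of discrete Mather measures.

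{\bf Keywords:} discrete weak KAM theory, Frenkel--Kontorova models, Mather measures, vanishing discount, selection problem, short-range interactions
\end{abstract}

\section{Introduction}

Throughout, $H(x,p):\T^d\times\R^d\to\R$ is a {\it Tonelli Hamiltonian}: it is $C^2$, and
\begin{itemize}
\item[(L1)] $\partial^2H/\partial p^2$ is positive definite at every point,
\item[(L2)] $H(x,p)/\|p\|\to+\infty$ as $\|p\|\to+\infty$, uniformly in $x$.
\end{itemize}
Norms are Euclidean, and $L(x,v)$ is the associated Lagrangian. The main examples are the {\it mechanical Lagrangians}
\begin{equation}\label{eq:mech}
L(x,v)=\tfrac12\|v\|^2-P\cdot v+V(x),\qquad P\in\R^d,\quad V\in C^2(\T^d).
\end{equation}

The {\it cell equation} $H(x,du)=\bar H$ has periodic viscosity solutions for exactly one constant $\bar H$ \cite{LPV}. These are Fathi's {\it weak KAM solutions} \cite{Fathi}, and they need not be unique modulo constants. Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ1} proved that the solution $u_\delta$ of $\delta u_\delta+H(x,du_\delta)=0$ singles out one of them: $u_\delta+\bar H/\delta\to u^*$ as $\delta\to0$.

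Su and Thieullen \cite{ST} discretize these equations in time, by means of the {\it discrete action}
\[
\cL_\tau(x,y):=\tau L\Big(x,\frac{y-x}{\tau}\Big).
\]
For \eqref{eq:mech} this is the interaction of a Frenkel--Kontorova chain. Their two schemes are
\begin{align}
u_\tau(y)+\bar\cL_\tau&=\min_{x\in\R^d}\{u_\tau(x)+\cL_\tau(x,y)\},\label{eq:first}\\
u_{\tau,\delta}(y)&=\min_{x\in\R^d}\{(1-\tau\delta)u_{\tau,\delta}(x)+\cL_\tau(x,y)\}.\label{eq:second}
\end{align}
For the first one they show that $\bar\cL_\tau/\tau=-\bar H+O(\tau)$, and that a subsequence of $u_\tau$ converges to a weak KAM solution \cite[Theorem 9]{ST}. For the second one they show that $\tilde u_{\tau,\delta}:=u_{\tau,\delta}-\bar\cL_\tau/(\tau\delta)$ tends to a solution $u_\tau^*$ of \eqref{eq:first} when $\delta\to0$ (see also \cite{DFIZ2}), and tends to $u^*$ when $\tau$, $\delta$ and $\tau/\delta$ all tend to zero \cite[Theorem 20]{ST}. More recently, Camilli and Mendico \cite{CM} studied the limits of the discrete Ma\~n\'e, Aubry and Mather sets. They prove that limits of discrete Mather measures are Mather measures, and leave open whether all Mather measures arise in this way.

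It is natural to hope that $u_\tau^*\to u^*$, or at least that $u_\tau^*$ has a limit, and that the condition $\tau/\delta\to0$ is superfluous. We show that none of this is true in general, and we describe what happens instead.

Our first goal is to identify the effect of the time step. To leading order it perturbs $L$ by $\tau^rg$, for an explicit function $g$, with $r=1$ in general and $r=2$ for \eqref{eq:mech}. This perturbation favours the Mather measures that minimize $\int g$.

Our second goal is to compare this effect with that of the discount. If $\tau^r/\delta\to\lambda<+\infty$, then $\tilde u_{\tau,\delta}$ converges to an explicit solution $u^\lambda$, with $u^0=u^*$. In dimension $d\ge2$, every other way of letting $\tau,\delta\to0$ fails to converge for some smooth Lagrangian.

\section{Main results}

We use the following classical notions and facts; see \cite{Fathi,FS,Mane96}. Let $\cE_t(x,y)$ be the minimum of $\int_0^tL(\gamma,\dot\gamma)\,ds$ over the paths of $\R^d$ from $x$ to $y$. It is continuous in $(t,x,y)$. Minimizers are $C^2$ solutions of the Euler--Lagrange equation, and if $\|y-x\|\le tR$ their speed and acceleration are bounded in terms of $R$. The {\it Ma\~n\'e potential}
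\[
\Phi(x,y):=\inf\{\cE_t(x,y+k)+t\bar H: t>0,\ k\in\Z^d\}
\]
is Lipschitz, vanishes on the diagonal and satisfies the triangle inequality. A periodic function $w$ is a {\it subsolution} if $w(y)-w(x)\le\Phi(x,y)$ for all $x,y$. Equivalently, $w$ is Lipschitz and $H(x,dw)\le\bar H$ a.e. Thus $\Phi(x,\cdot)$ and $-\Phi(\cdot,x)$ are subsolutions. A continuous periodic $u$ is a weak KAM solution if and only if $u(y)=\min_x\{u(x)+\cE_t(x,y)+t\bar H\}$ for all $y$ and $t>0$.

A compactly supported probability $\mu(dz,dv)$ on $\T^d\times\R^d$ is {\it closed} if $\int df(z)\cdot v\,d\mu=0$ for all $f\in C^1(\T^d)$. The minimum of $\int L\,d\mu$ over closed measures is $-\bar H$. The minimizers are the {\it Mather measures}. They are invariant under the Euler--Lagrange flow, are carried by a common compact set, and form a compact set $\cM$. By \cite{DFIZ1},
\[
u^*(x)=\min_{\mu\in\cM}\int\Phi(z,x)\,d\mu .
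\]

We work with a {\it short-range interaction} $E_\tau(x,y)$ in the sense of \cite[Definition 1]{ST}. This is a continuous coercive function, invariant under diagonal integer translations, which is uniformly bounded, superlinear and Lipschitz at the scale $\|y-x\|=O(\tau)$. The discrete action is an example. These hypotheses enter only through lemma \ref{lem:apriori}. Let $\bar E_\tau$ be the unique constant for which \eqref{eq:first}, written for $E_\tau$, has a continuous periodic solution.

\begin{definition}
Let $\tau\in(0,1]$ and $\delta\in[0,1]$. A {\it $(\tau,\delta)$-solution} is a continuous periodic function $u$ such that
\begin{equation}\label{eq:sol}
u(y)=\min_{x\in\R^d}\{(1-\tau\delta)u(x)+E_\tau(x,y)-\bar E_\tau\},\qquad\forall y\in\R^d.
\end{equation}
A configuration $(x_{-k})_{k\ge0}$ is {\it calibrated} if $x_{-k-1}$ realizes this minimum for $y=x_{-k}$, for every $k$. The $(\tau,0)$-solutions are the {\it discrete weak KAM solutions}.
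\end{definition}

The next lemma gathers propositions 4, 5, 11 and 19 of \cite{ST}. The uniform bound is part 1 of the proof of proposition 19.

\begin{lemma}[A priori compactness]\label{lem:apriori}
There are constants $C,R$, independent of $\tau$ and $\delta$, with the following properties.
\begin{enumerate}
\item $(\tau,\delta)$-solutions exist and are $C$-Lipschitz. Every minimizer in \eqref{eq:sol} satisfies $\|y-x\|\le\tau R$.
\item For $\delta>0$ the solution is unique. It is denoted by $\tilde u_{\tau,\delta}$, and $\|\tilde u_{\tau,\delta}\|_\infty\le C$.
\item As $\delta\to0$, $\tilde u_{\tau,\delta}$ converges uniformly to a discrete weak KAM solution $u_\tau^*$.
\end{enumerate}
\end{lemma}

For $E_\tau=\cL_\tau$ this agrees with the notation of the introduction. We put $\tilde u_{\tau,0}:=u_\tau^*$, and $\tau^r/\delta:=+\infty$ when $\delta=0$.

\begin{definition}\label{def:order}
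Let $r\ge1$ and $g\in C^0(\T^d\times\R^d)$. The interaction $E_\tau$ has {\it order} $r$ and {\it defect} $g$ if there are $\psi_\tau\in C^1(\T^d)$, with $\|\psi_\tau\|_{C^1}\to0$, such that
\begin{equation}\label{eq:order}
E_\tau(x,y)=\cE_\tau(x,y)+\psi_\tau(y)-\psi_\tau(x)+\tau^{r+1}\big(g(x,v)+o(1)\big),\quad y=x+\tau v,
\end{equation}
as $\tau\to0$, uniformly for $x\in\R^d$ and $v$ in bounded sets.
\end{definition}

Expansions of this kind are familiar in the backward error analysis of variational integrators \cite{HLW,Ver}. We need them for $C^2$ Lagrangians.

\begin{prop}[Comparison estimate]\label{prop:comparison}\quad
\begin{enumerate}
\item $\cL_\tau$ has order $1$ and defect $g=-\frac12L_x\cdot v$.
\item If $L$ is mechanical, $\cL_\tau$ has order $2$ and defect $g=\frac1{24}\|\nabla V\|^2+\frac1{12}D^2V(v,v)$. Moreover $\int g\,d\mu=-\frac1{24}\int\|\nabla V\|^2d\mu$ for every $\mu\in\cM$.
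\item For every Tonelli Lagrangian, the midpoint action $\tau L(\frac{x+y}2,\frac{y-x}\tau)$ has order $2$.
\end{enumerate}
\end{prop}

\begin{definition}
Let $\bar g:=\min_{\mu\in\cM}\int g\,d\mu$. The Mather measures that attain $\bar g$ are called {\it selected}; they form a set $\cM_g$. A {\it discrete Mather measure} is a compactly supported probability $\nu$ on $\T^d\times\R^d$ such that $\int E_\tau(z,z+\tau v)\,d\nu=\bar E_\tau$ and $\int[f(z+\tau v)-f(z)]\,d\nu=0$ for all $f\in C^0(\T^d)$.
\end{definition}

\begin{theorem}[First approximation scheme]\label{thm:first}
Let $E_\tau$ have order $r$ and defect $g$, and let $\tau\to0$.
\begin{enumerate}
\item $\bar E_\tau/\tau=-\bar H+\bar g\,\tau^r+o(\tau^r)$.
\item Every weak limit of discrete Mather measures is selected.
\item Every uniform limit $u$ of discrete weak KAM solutions is a weak KAM solution which satisfies
\begin{equation}\label{eq:rep}
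u(x)=\min_{\mu\in\cM_g}\int[u(z)+\Phi(z,x)]\,d\mu,\qquad\forall x.
\end{equation}
If $\cM_g=\{\mu\}$, then $u_\tau-\int u_\tau\,d\mu\to\int\Phi(z,\cdot)\,d\mu$ for every choice of discrete weak KAM solutions $u_\tau$.
\end{enumerate}
\end{theorem}

For Frenkel--Kontorova models, item (i) replaces the error $O(\tau)$ of \cite{ST,CM} by
\[
\frac{\bar\cL_\tau}{\tau}=-\bar H-\frac{\tau^2}{24}\max_{\mu\in\cM}\int\|\nabla V\|^2\,d\mu+o(\tau^2).
\]

We turn to the discounted scheme. For $\lambda\in[0,+\infty)$ define
\[
u^\lambda(x):=\min_{\mu\in\cM}\int\big[\Phi(z,x)+\lambda\,(g(z,v)-\bar g)\big]\,d\mu .
\]

\begin{theorem}[Second approximation scheme]\label{thm:second}
Let $E_\tau$ have order $r$ and defect $g$. Let $\tau,\delta\to0$, with $\delta\ge0$. All limits are uniform.
\begin{enumerate}
\item If $\tau^r/\delta\to\lambda<+\infty$, then $\tilde u_{\tau,\delta}\to u^\lambda$, and $u^\lambda$ is a weak KAM solution.
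\item If $\tau^r/\delta\to+\infty$, every accumulation point of $\tilde u_{\tau,\delta}$ is a weak KAM solution satisfying \eqref{eq:rep}. If moreover $\cM_g=\{\mu\}$, then $\tilde u_{\tau,\delta}\to\int\Phi(z,\cdot)\,d\mu$.
\item If $L$ has only one Mather measure, then $\tilde u_{\tau,\delta}\to u^*$ with no relation between $\tau$ and $\delta$. In particular $u_\tau^*\to u^*$.
\end{enumerate}
\end{theorem}

The convergence theorem of \cite{ST} is the case $r=1$, $\lambda=0$. By proposition \ref{prop:comparison}, the weaker condition $\tau^2/\delta\to0$ gives convergence to $u^*$ for mechanical Lagrangians, and for all Tonelli Lagrangians if the midpoint action is used. The hypothesis of item (iii) is generic in the sense of Ma\~n\'e \cite{Mane96}.

The formula for $u^\lambda$ has the same form as the one found by Chen \cite{Chen} for a continuous-time discounted equation perturbed by a potential of size $\delta$. As in \cite{Chen}, item (i) is proved with the discounted occupation measures of \cite{DFIZ1,DFIZ2}. For \eqref{eq:rep} we average at the rate $\tau^r$, which is not the discount of the equation.

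The next theorem shows that theorem \ref{thm:second} cannot be improved. Let $\mathcal C_1$ be the class of all Tonelli Lagrangians and $\mathcal C_2$ the class of mechanical ones. On $\mathcal C_r$ we regard $\cL_\tau$ as an interaction of order $r$.

\begin{theorem}[Optimality]\label{thm:optimal}
Let $d\ge2$, $r\in\{1,2\}$ and $E_\tau=\cL_\tau$. Let $\tau_n>0$ and $\delta_n\ge0$ tend to zero, and put $\lambda_n:=\tau_n^r/\delta_n$.
\begin{enumerate}
\item The sequence $\tilde u_{\tau_n,\delta_n}$ converges for every $L\in\mathcal C_r$ if and only if $\lambda_n$ has a finite limit. It converges to $u^*$ for every $L\in\mathcal C_r$ if and only if $\lambda_n\to0$.
\item For every $\Lambda>0$ there is $L\in\mathcal C_r$, quadratic in $v$ with trigonometric polynomial coefficients, such that $\bar g\ne0$, $\cM_g\neq\cM$, and the functions $u^\lambda$, $0\le\lambda\le\Lambda$, are pairwise distinct modulo constants.
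\item If $\limsup\lambda_n=+\infty$, there is a $C^\infty$ Lagrangian $L\in\mathcal C_r$ for which no sequence of $(\tau_n,\delta_n)$-solutions converges, even modulo constants. If $r=1$ and $d\ge3$, $L$ can be taken quadratic in $v$ with trigonometric polynomial coefficients. If $r=2$ and $d\ge4$, $V$ can be taken real analytic.
\end{enumerate}
\end{theorem}

Item (ii) shows that the orders $\tau$ and $\tau^2$ of the error on $\bar H$ are attained. With theorem \ref{thm:first}, it also gives a negative answer to the question on Mather measures raised in \cite{CM}. Item (iii) with $\delta_n=0$ shows that $u_\tau^*$ may have no limit, and that the subsequence in \cite[Theorem 9]{ST} cannot be avoided by any choice of $u_\tau$. We do not know whether analytic examples exist for $d=2$, or mechanical ones for $d=3$.

Our examples have two competing wells, like the $C^3$ counterexample of Liu, Tran and Yu \cite{LTY} for the vanishing viscosity limit. There the oscillation is written into the potential. Here it comes from Baire's theorem and, in the analytic examples, from resonances. A comparable sensitivity to perturbations is known for Gibbs measures at low temperature \cite{CRL}.

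The restriction $d\ge2$ is necessary.

\begin{theorem}[Dimension one]\label{thm:one}
Let $d=1$ and $E_\tau=\cL_\tau$. As $\tau,\delta\to0$, with $\delta\geq0$ and no other restriction, $\tilde u_{\tau,\delta}-\tilde u_{\tau,\delta}(0)\to u^*-u^*(0)$. If the weak KAM solution is not unique modulo constants, then $\tilde u_{\tau,\delta}\to u^*$, and $\bar\cL_\tau=-\tau\bar H$ for all small $\tau$.
\end{theorem}

Theorems \ref{thm:first}, \ref{thm:second}, \ref{thm:optimal} and \ref{thm:one} are proved in sections \ref{sec:first}, \ref{sec:second}, \ref{sec:optimal} and \ref{sec:one} respectively.

\section{First approximation scheme}\label{sec:first}

\begin{proof}[Proof of proposition \ref{prop:comparison}]
{\it Part 1: item (iii).} The midpoint action is a short-range interaction for the same immediate reasons as $\cL_\tau$. Write the Euler--Lagrange equation as $\ddot\gamma=A(\gamma,\dot\gamma)$. The function $A$ is continuous and satisfies
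\begin{equation}\label{eq:EL}
L_x\cdot A=L_{vv}(A,A)+L_{xv}(v,A).
\end{equation}
Let $y=x+\tau v$ with $v$ bounded, let $c=(x+y)/2$, and let $\gamma$ be a minimizer for $\cE_\tau(x,y)$. Below, $A$, $L$ and the derivatives of $L$ are evaluated at $(c,v)$.

We have $(\gamma,\dot\gamma)=(c,v)+O(\tau)$, hence $\ddot\gamma=A+o(1)$. The function $\eta(s):=\gamma(s)-x-sv$ vanishes at $0$ and $\tau$. With $\sigma=s-\tau/2$, it follows that
\[
\eta=\tfrac12s(s-\tau)A+o(\tau^2),\qquad\dot\eta=\sigma A+o(\tau),\qquad\gamma=c+\sigma v+\eta .
\]
By Taylor's formula,
\[
L(\gamma,\dot\gamma)=L+L_x\cdot(\sigma v+\eta)+L_v\cdot\dot\eta+\tfrac{\sigma^2}2\big[L_{xx}(v,v)+2L_{xv}(v,A)+L_{vv}(A,A)\big]+o(\tau^2).
\]
The integrals of $\sigma$, $\dot\eta$, $\sigma^2$, $\eta$ over $[0,\tau]$ are $0$, $0$, $\tau^3/12$, $-\tau^3A/12+o(\tau^3)$. Using \eqref{eq:EL} we get
\begin{equation}\label{eq:mid}
\tau L(c,v)=\cE_\tau(x,y)+\frac{\tau^3}{24}\big[L_{vv}(A,A)-L_{xx}(v,v)\big]+o(\tau^3).
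\end{equation}
The bracket is continuous, so it may be evaluated at $(x,v)$. This is \eqref{eq:order} with $\psi_\tau=0$.

{\it Part 2: items (i) and (ii).} Item (i) follows from \eqref{eq:mid} and from $L(x,v)=L(c,v)-\frac\tau2L_x(x,v)\cdot v+O(\tau^2)$. In the mechanical case $A=\nabla V$, and
\[
V(x)=V(c)-\tfrac12\big[V(y)-V(x)\big]+\tfrac{\tau^2}8D^2V(v,v)+o(\tau^2).
\]
With \eqref{eq:mid} this gives the defect in (ii), with $\psi_\tau=-\tau V/2$. Finally, $D^2V(v,v)+\|\nabla V\|^2$ is the derivative of $\nabla V\cdot v$ along the flow, so its integral against an invariant measure is zero.
\end{proof}

Until the end of section \ref{sec:second}, $E_\tau$ has order $r$ and defect $g$. We write $E(z,v):=E_\tau(z,z+\tau v)$ and $\Delta f(z,v):=f(z+\tau v)-f(z)$. By \eqref{eq:order} and \eqref{eq:mid}, $E/\tau\to L$ uniformly on bounded sets of velocities. We begin with an upper bound.

\begin{lemma}\label{lem:upper}
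For every $\mu\in\cM$ and every $(\tau,\delta)$-solution $u$,
\[
\delta\int u\,d\mu+\frac{\bar E_\tau}\tau+\bar H\le\tau^r\Big(\int g\,d\mu+o(1)\Big),
\]
where $o(1)$ depends only on $\tau$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the Euler--Lagrange orbit with initial condition $(z,v)$ in the support of $\mu$. Then $(\gamma(\tau)-z)/\tau=v+O(\tau)$. By \eqref{eq:sol} and \eqref{eq:order},
\begin{multline*}
u(\gamma(\tau))-(1-\tau\delta)u(z)+\bar E_\tau\\
\le\int_0^\tau L(\gamma,\dot\gamma)\,ds+\psi_\tau(\gamma(\tau))-\psi_\tau(z)+\tau^{r+1}\big(g(z,v)+o(1)\big).
\end{multline*}
Integrate against the invariant measure $\mu$ and divide by $\tau$.
\end{proof}

Lower bounds come from calibrated configurations. Let $u$ be a $(\tau,\delta)$-solution, $(x_{-k})$ a calibrated configuration with $x_0=x$, and $v_k:=(x_{-k}-x_{-k-1})/\tau$. For $\varepsilon\in(0,1]$, the {\it occupation measure of rate $\varepsilon$ from $x$} is the probability $\nu$ defined by
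\[
\int F\,d\nu:=\sum_{k\ge0}\tau\varepsilon(1-\tau\varepsilon)^kF(x_{-k-1},v_k).
\]
It is carried by $\{\|v\|\le R\}$. Summation by parts gives the first identity below. The second follows from the first, because $E-\bar E_\tau=\Delta u+\tau\delta u$ on the support of $\nu$:
\begin{align}
\int\Delta f\,d\nu&=\tau\varepsilon\Big(f(x)-\int f\,d\nu\Big),\qquad\forall f\in C^0(\T^d),\label{eq:a}\\
\int(E-\bar E_\tau)\,d\nu&=\tau\varepsilon\Big(u(x)-\int u\,d\nu\Big)+\tau\delta\int u\,d\nu.\label{eq:b}
\end{align}
The discrete Mather measures are the measures satisfying these identities with $\varepsilon=\delta=0$. They exist: take $\delta=0$ and let $\varepsilon\to0$. They too are carried by $\{\|v\|\le R\}$. Indeed, for a discrete weak KAM solution $u$, the nonnegative function $E-\bar E_\tau-\Delta u$ has zero integral, so lemma \ref{lem:apriori} applies on the support.

\begin{lemma}\label{lem:mather}
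Let $\tau,\delta,\varepsilon\to0$ and let $u$ remain bounded. Every weak limit $\mu$ of occupation measures, or of discrete Mather measures, belongs to $\cM$.
\end{lemma}

\begin{proof}
Dividing \eqref{eq:a} by $\tau$, for $f\in C^1$, shows that $\mu$ is closed. Dividing \eqref{eq:b} by $\tau$ shows that $\int L\,d\mu=\lim\bar E_\tau/\tau$. This limit is at most $-\bar H$, by lemma \ref{lem:upper} with $\delta=0$.
\end{proof}

For a subsolution $w$ and a probability $\nu$ carried by $\{\|v\|\le R\}$, \eqref{eq:order} gives
\begin{equation}\label{eq:lower}
\int(E+\tau\bar H)\,d\nu\ge\int\Delta(w+\psi_\tau)\,d\nu+\tau^{r+1}\Big(\int g\,d\nu+o(1)\Big).
\end{equation}

\begin{proof}[Proof of items (i) and (ii) of theorem \ref{thm:first}]
Let $\nu_\tau$ be a discrete Mather measure. Apply \eqref{eq:lower} to $\nu_\tau$, and lemma \ref{lem:upper} to $\delta=0$ and a selected measure. We obtain
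\[
\int g\,d\nu_\tau+o(1)\le\frac1{\tau^r}\Big(\frac{\bar E_\tau}\tau+\bar H\Big)\le\bar g+o(1).
\]
By lemma \ref{lem:mather}, $\liminf\int g\,d\nu_\tau\ge\bar g$. Hence all three terms tend to $\bar g$.
\end{proof}

Now take $w=-\Phi(\cdot,x)$ in \eqref{eq:lower}, and use \eqref{eq:a}, \eqref{eq:b} and item (i). For every occupation measure $\nu$ of rate $\varepsilon$ from $x$, we get
\begin{multline}\label{eq:key}
\varepsilon\Big(u(x)-\int[u(z)+\Phi(z,x)]\,d\nu+o(1)\Big)+\delta\int u\,d\nu\\
\ge\tau^r\Big(\int g\,d\nu-\bar g+o(1)\Big).
\end{multline}
Both terms $o(1)$ depend only on $\tau$; the first is bounded by $2\|\psi_\tau\|_\infty$. We are free to choose $\varepsilon$ in this inequality.

\begin{prop}\label{prop:limit}
Let $\tau_n>0$ and $\delta_n\ge0$ tend to zero. Let $u_n$ be $(\tau_n,\delta_n)$-solutions converging uniformly to $u$.
\begin{enumerate}
\item $u$ is a weak KAM solution.
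\item If $\delta_n/\tau_n^r\to0$, then $u$ satisfies \eqref{eq:rep}.
\end{enumerate}
\end{prop}

\begin{proof}
{\it Part 1.} Write $\tau,\delta$ for $\tau_n,\delta_n$. For each $R'$, uniformly on $\|y-x\|\le\tau R'$,
\[
E_\tau(x,y)-\bar E_\tau-\tau\delta u_n(x)=\cE_\tau(x,y)+\tau\bar H+o(\tau).
\]
Fix $t>0$ and let $N=\lfloor t/\tau\rfloor$. Sample a minimizer for $\cE_t(x,y)$ at the times $0,\tau,\dots,N\tau$, and add the $N$ inequalities given by \eqref{eq:sol}. In the limit, $u(y)-u(x)\le\cE_t(x,y)+t\bar H$.

Next, along a calibrated configuration with $x_0=y$,
\[
u_n(y)-u_n(x_{-N})\ge\cE_{N\tau}(x_{-N},y)+N\tau\bar H-o(1),\qquad\|y-x_{-N}\|\le tR.
\]
Any accumulation point $x$ of $x_{-N}$ therefore gives equality in the previous bound. This proves (i).

{\it Part 2.} Fix $x$, and let $\nu_n$ be an occupation measure of $u_n$ from $x$, of rate $\varepsilon=\tau_n^r$. Along a subsequence $\nu_n\to\mu\in\cM$. Divide \eqref{eq:key} by $\tau_n^r$ and pass to the limit:
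\[
u(x)-\int[u(z)+\Phi(z,x)]\,d\mu\ge\int g\,d\mu-\bar g .
\]
The right side is nonnegative. The left side is nonpositive, for this or any other probability $\mu$, because $u$ is a subsolution. So both sides vanish, and \eqref{eq:rep} follows.
\end{proof}

\begin{proof}[Proof of item (iii) of theorem \ref{thm:first}]
The first assertion is proposition \ref{prop:limit} with $\delta_n=0$. If $\cM_g=\{\mu\}$, the family $u_\tau-\int u_\tau\,d\mu$ is relatively compact by lemma \ref{lem:apriori}, and \eqref{eq:rep} leaves it only one accumulation point.
\end{proof}

\section{Second approximation scheme}\label{sec:second}

\begin{proof}[Proof of theorem \ref{thm:second}]
By lemma \ref{lem:apriori}, it suffices to identify the limit $u$ of a convergent sequence $u_n=\tilde u_{\tau_n,\delta_n}$. By proposition \ref{prop:limit}, $u$ is a weak KAM solution. We may assume $\delta_n>0$. Indeed, a term with $\delta_n=0$ can be replaced by $\tilde u_{\tau_n,\delta}$, with $0<\delta\le\tau_n^r/n$ so small that the change is at most $1/n$.

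Fix $x$, and let $\nu_n$ be an occupation measure of $u_n$ from $x$, of rate $\varepsilon=\delta_n$. After extraction, $\nu_n\to\mu_x\in\cM$. With this rate, \eqref{eq:key} reads
\begin{equation}\label{eq:key2}
\delta_n\Big(u_n(x)-\int\Phi(z,x)\,d\nu_n+o(1)\Big)\ge\tau_n^r\Big(\int g\,d\nu_n-\bar g+o(1)\Big).
\end{equation}

{\it Part 1: item (i).} Dividing \eqref{eq:key2} by $\delta_n$, we find
\[
u(x)\ge\int[\Phi(z,x)+\lambda(g-\bar g)]\,d\mu_x\ge u^\lambda(x).
\]
Conversely, let $\mu\in\cM$. Lemma \ref{lem:upper} and theorem \ref{thm:first}(i) give $\int u\,d\mu\le\lambda\int(g-\bar g)\,d\mu$. Integrating $u(x)\le u(z)+\Phi(z,x)$ and minimizing over $\mu$, we get $u(x)\le u^\lambda(x)$.

{\it Part 2: item (ii).} The first assertion is proposition \ref{prop:limit}. Suppose $\cM_g=\{\mu\}$, and put $U:=\int\Phi(z,\cdot)\,d\mu$. By \eqref{eq:rep}, $u=U+\int u\,d\mu$.

Let $\pi_n$ be a discrete Mather measure for the step $\tau_n$. Integrating $\Delta u_n+\tau_n\delta_nu_n\le E-\bar E_{\tau_n}$ gives $\int u_n\,d\pi_n\le0$. By theorem \ref{thm:first}(ii), $\pi_n\to\mu$. Hence $\int u\,d\mu\le0$, that is, $u\le U$.

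For the other inequality, divide \eqref{eq:key2} by $\tau_n^r$. The left side tends to zero, so $\mu_x$ is selected and $\mu_x=\mu$. Let $w_n$ be a discrete weak KAM solution for the step $\tau_n$, normalized by $\int w_n\,d\mu=0$. By theorem \ref{thm:first}(iii), $w_n\to U$, and in particular $\int U\,d\mu=0$. Since $E-\bar E_{\tau_n}\ge\Delta w_n$, identities \eqref{eq:a} and \eqref{eq:b} give
\[
u_n(x)\ge w_n(x)-\int w_n\,d\nu_n .
\]
In the limit, $u(x)\ge U(x)$.

{\it Part 3: item (iii).} Extract a subsequence along which $\tau_n^r/\delta_n$ has a limit in $[0,+\infty]$. If $\cM=\{\mu\}$, items (i) and (ii) both give $u=\int\Phi(z,\cdot)\,d\mu=u^*$.
\end{proof}

\section{Optimality of the schemes}\label{sec:optimal}

In this section $E_\tau=\cL_\tau$. All our examples are variants of the Lagrangians that Ma\~n\'e \cite{Mane92} attached to a vector field:
\begin{equation}\label{eq:model}
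L(x,v)=\tfrac12\|v-X(x)\|^2+\nabla\varphi(x)\cdot v+W(x).
\end{equation}
Here $X,\varphi,W$ are smooth and periodic, $W\ge0$, and the set $Z:=\{W=0\}$ is nonempty and invariant under the flow of $X$. When $r=2$ we also require $X=P+\nabla\varphi$. Then $L$ is mechanical, with $V=\frac12\|X\|^2+W$.

The term $\nabla\varphi\cdot v$ has zero integral against closed measures. Hence $\bar H=0$, and the Mather measures are the $X$-invariant probabilities on $Z$, lifted to the graph of $X$. Since $\nabla W=0$ on $Z$, proposition \ref{prop:comparison} gives $\int g\,d\mu=-\int G\,d\mu$ for $\mu\in\cM$, where
\[
G:=\tfrac12D^2\varphi(X,X)\quad\text{if }r=1,\qquad G:=\tfrac1{24}\|DX\cdot X\|^2\quad\text{if }r=2 .
\]
So the selected measures are those which maximize $\int G$. Note that $DX\cdot X$ is the acceleration of the orbits of $X$. We also set
\[
S(z,x):=\Phi(z,x)-\varphi(x)+\varphi(z)=\inf_\gamma\int\big[\tfrac12\|\dot\gamma-X(\gamma)\|^2+W(\gamma)\big]\,dt\ge0,
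\]
where $\gamma$ runs over the paths of $\T^d$ from $z$ to $x$, of any duration.

\begin{definition}
A {\it two-well family} is a family of Lagrangians \eqref{eq:model}, indexed by a compact metric space $\Theta$, such that $X,\nabla\varphi,\varphi,W$ are continuous in $(\theta,x)$, and $Z\subset K_0\cup K_1$ for two disjoint nonempty compact sets $K_0,K_1$ independent of $\theta$. We put
\[
D(u):=\min_{K_1}(u-\varphi)-\min_{K_0}(u-\varphi).
\]
\end{definition}

The quantity $D(u)$ is continuous in $(\theta,u)$ and does not change when a constant is added to $u$. Moreover there is $\kappa>0$, independent of $\theta$, such that
\begin{equation}\label{eq:kappa}
S(z,x)\ge\kappa\quad\text{and}\quad S(x,z)\ge\kappa,\qquad\forall z\in K_0,\ \forall x\in K_1 .
\end{equation}
Indeed, let $3\ell$ be the distance between $K_0$ and $K_1$. A path joining them has length at least $\ell$ inside the compact set $\{\operatorname{dist}(\cdot,K_0\cup K_1)\ge\ell\}$. On that set $W$ has a uniform positive lower bound, so $\frac12\|v-X\|^2+W\ge c\|v\|$ with a uniform $c>0$.

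\begin{prop}\label{prop:baire}
Consider a two-well family. Assume that, for $j=0$ and $j=1$, the set
\[
\Theta_j:=\{\theta:\text{every selected measure is carried by }K_j\}
\]
is dense in $\Theta$. Let $\tau_n,\delta_n\to0$ with $\delta_n/\tau_n^r\to0$. Then, for a residual set of $\theta$, every sequence $u_n$ of $(\tau_n,\delta_n)$-solutions satisfies
\[
\limsup D(u_n)\ge\kappa/2,\qquad\liminf D(u_n)\le-\kappa/2 .
\]
\end{prop}

\begin{proof}
When $\delta_n=0$ we normalize solutions by $u(0)=0$. Let $O_n^j$ be the set of $\theta$ for which all $(\tau_n,\delta_n)$-solutions satisfy $(-1)^jD(u)>\kappa/2$.

{\it Part 1: $O_n^j$ is open.} Fix $\tau=\tau_n$ and $\delta=\delta_n$. The function $\cL_\tau^*(x,y):=\min_{k\in\Z^d}\cL_\tau(x,y+k)$ is continuous on $\Theta\times\T^d\times\T^d$, and it may replace $\cL_\tau$ in \eqref{eq:sol}. The constant $\bar\cL_\tau$ is a $1$-Lipschitz function of $\cL_\tau^*$ for the uniform norm, so it is continuous in $\theta$. Solutions inherit the modulus of continuity of $\cL_\tau^*$ in $y$. They are uniformly bounded, by the normalization if $\delta=0$, and by $2\|\cL_\tau^*\|_\infty/(\tau\delta)$ otherwise. Hence the pairs $(\theta,u)$, with $u$ a solution, form a compact set. The complement of $O_n^j$ is the projection of a closed subset of it.

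{\it Part 2: each $\theta\in\Theta_j$ lies in $O_n^j$ for all large $n$.} Take $j=0$; the other case is symmetric. Let $u$ be an accumulation point of a sequence of $(\tau_n,\delta_n)$-solutions. By proposition \ref{prop:limit} and \eqref{eq:kappa}, for each $x\in K_1$ there is a probability $\mu$ on $K_0$ such that
\[
(u-\varphi)(x)=\int[(u-\varphi)(z)+S(z,x)]\,d\mu\ge\min_{K_0}(u-\varphi)+\kappa .
\]
Thus $D(u)\ge\kappa$. The claim follows by the compactness given by lemma \ref{lem:apriori}.

{\it Part 3.} The sets $\bigcup_{n\ge N}O_n^j$ are therefore open and dense. Their intersection over $N$ and $j$ is the required residual set.
\end{proof}

The examples are assembled from one flow on the circle. For $s\in(0,1)$ let
\[
a(y)=a_s(y):=1+s\cos2\pi y,\qquad\omega:=\sqrt{1-s^2}.
\]
The flow $\dot y=a(y)$ has the unique invariant probability $\omega\,dy/a$. Averages with respect to it are
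\begin{equation}\label{eq:moments}
\begin{gathered}
\langle a\rangle=\langle a^2\rangle=\omega,\qquad\langle a^3\rangle=\omega(1+\tfrac12s^2),\qquad\langle a^4\rangle=\omega(1+\tfrac32s^2),\\
\langle(aa')^2\rangle=2\pi^2s^2\omega,\qquad\langle a^2\cos2\pi y\rangle=\tfrac12s\omega .
\end{gathered}
\end{equation}
The odd diffeomorphism $\vartheta(y)=\int_0^y\omega/a$ conjugates the flow to $\dot\vartheta=\omega$. Put $\rho=e^{2\pi iy}$, $\sigma=e^{2\pi i\vartheta}$ and $\beta=s/(1+\omega)\in(0,1)$. Kepler's relations between the true and eccentric anomalies are
\begin{equation}\label{eq:kepler}
\rho=\frac{\sigma-\beta}{1-\beta\sigma},\qquad a=\frac{\omega^2}{1-s\cos2\pi\vartheta}=\frac{c}{(1-\beta\sigma)(1-\beta/\sigma)},\qquad c=\omega^2(1+\beta^2).
\end{equation}
Fourier coefficients, written with a hat, always refer to the variable $\vartheta$.

\begin{lemma}\label{lem:resonance}
Consider the linear flow on $\T^2$ with frequencies $\omega_1,\omega_2>0$, and a continuous real function $G$ with mean $B$. Let $M$ be the maximum of $\int G$ over invariant probabilities. If $\omega_1/\omega_2$ is irrational, then $M=B$. If $\omega_1/\omega_2=p/q$ with $p,q$ positive integers and $\hat G(q,-p)\neq0$, then $M>B$.
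\end{lemma}

\begin{proof}
In the first case the flow is uniquely ergodic. In the second case the flow is periodic. The average of $G$ over the orbit of a point is a continuous function of that point, with mean $B$ and with the same $(q,-p)$ coefficient as $G$. It is not constant, so it exceeds $B$ somewhere.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:optimal}]
Each example is built in the smallest dimension claimed. To add a coordinate $x_i$, extend $X$ by zero, add $\sin^2\pi x_i$ to $W$, and replace $K_j$ by $K_j\times\{0\}$.

{\it Part 1: a model on $\T^2$.} Let $s(x_2)$ be a smooth periodic function with values in $[\frac14,\frac12]$. Define
\[
\varphi_1:=-\frac{\cos2\pi x_1}{2\pi^2},\qquad\varphi_2:=s(x_2)\frac{\sin2\pi x_1}{2\pi},\qquad X:=(1,0)+\nabla\varphi_2,\qquad\varphi:=\varphi_r .
\]
Let $W=W(x_2)$ vanish only at critical points of $s$. Then $Z$ is a union of circles $\{x_2=t\}$, and on such a circle $X=(a_{s(t)}(x_1),0)$. By \eqref{eq:moments}, the average of $G$ on this circle is $\Gamma(s(t))$, where
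\[
\Gamma(s)=\tfrac12s\sqrt{1-s^2}\quad\text{if }r=1,\qquad\Gamma(s)=\tfrac{\pi^2}{12}s^2\sqrt{1-s^2}\quad\text{if }r=2 .
\]
In both cases $\Gamma$ is positive and strictly increasing on $[\frac14,\frac12]$.

{\it Part 2: item (ii).} In part 1 take $s=\frac14+\theta\cos^2\pi x_2$ with $\theta\in[0,\frac14]$, $W=\sin^22\pi x_2$, and $K_j=\{x_2=j/2\}$. This is a two-well family. The Mather measures are the convex combinations of the invariant probabilities $\mu_0,\mu_1$ of the two circles. For $\theta>0$ only $\mu_0$ is selected, and $\bar g=-\Gamma(\frac14+\theta)\neq0$. We have
\[
u^\lambda-\varphi=\min_{j=0,1}\Big\{b_j+\int S(z,\cdot)\,d\mu_j\Big\},\qquad b_j:=\int[\lambda(g-\bar g)-\varphi]\,d\mu_j,
\]
and
\[
b_1-b_0=\int\varphi\,d\mu_0-\int\varphi\,d\mu_1+\lambda\big[\Gamma(\tfrac14+\theta)-\Gamma(\tfrac14)\big].
\]
Fix $\theta>0$ so small that $|b_1-b_0|<\kappa$ for all $\lambda\in[0,\Lambda]$. Since $K_j$ is a periodic orbit in $Z$, $S$ vanishes on $K_j\times K_j$. With \eqref{eq:kappa}, this gives $u^\lambda-\varphi=b_j$ on $K_j$. Hence $D(u^\lambda)=b_1-b_0$, which is strictly increasing in $\lambda\in[0,\Lambda]$.

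{\it Part 3: item (iii), smooth examples.} After extracting a subsequence we may assume $\lambda_n\to+\infty$. In this part and the next two, it is then enough to construct a two-well family to which proposition \ref{prop:baire} applies.

For $k\ge1$ choose a nonzero smooth function $\chi_k\ge0$ on $\T$, supported in $(2^{-k-3},2^{-k-2})$, with $\|\chi_k\|_{C^k}\le2^{-k-2}$. Let $t_k$ be a point where $\chi_k$ is maximal. Choose a smooth function $W_*\ge0$ whose zero set is the closed set $\{0,t_1,t_2,\dots\}+\{0,\frac12\}$. Let $\Theta$ be the compact space of all $\theta=(\theta_{j,k})\in[0,1]^{\{0,1\}\times\{1,2,\dots\}}$. In part 1 take
\[
s=\tfrac14+\sum_{j,k}\chi_k(x_2-\tfrac j2),\qquad W=W_*+\sum_{j,k}\theta_{j,k}\,\chi_k(x_2-\tfrac j2),
\]
and $K_j=\{\frac j2\le x_2\le\frac j2+\frac18\}$. These functions are smooth. The zeros of $W$ are the points $\frac j2$, where $s=\frac14$, and the points $t_k+\frac j2$ with $\theta_{j,k}=0$, where $s>\frac14$. All of them are critical points of $s$.

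Since $\Gamma$ is increasing, $\theta\in\Theta_0$ as soon as some $\theta_{0,k}$ is zero and all $\theta_{1,k}$ are positive. Such parameters are dense for the product topology. By symmetry $\Theta_1$ is dense too.

{\it Part 4: item (iii), $r=1$ and $d=3$.} Let $a=a_{1/2}$, $\Theta=[2,3]^2$, $K_j=\{x_3=j/2\}$, and
\begin{gather*}
X=\big((\theta_0\cos^2\pi x_3+\theta_1\sin^2\pi x_3)\,a(x_1),\ a(x_2),\ 0\big),\\
\varphi=\sin2\pi(x_1+x_2),\qquad W=\sin^22\pi x_3 .
\end{gather*}
On $K_j$, in the variables $\vartheta(x_1),\vartheta(x_2)$, the flow is linear with frequencies $(\theta_j\omega,\omega)$. Using the indices $1,2$ for functions of $x_1,x_2$, we have on $K_j$
\[
G=-2\pi^2\operatorname{Im}F,\qquad F:=\rho_1\rho_2(\theta_ja_1+a_2)^2 .
\]
The function $G$ is odd, so its mean is zero. By \eqref{eq:kepler},
\[
a\rho=\frac{c\,\sigma}{(1-\beta\sigma)^2},\qquad a^2\rho=\frac{c^2\sigma^2}{(1-\beta\sigma)^3(\sigma-\beta)} .
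\]
So $\rho$ and $a\rho$ are holomorphic in the unit disc and have no negative modes, while $a^2\rho$ has one simple pole there, at $\beta$. For $k\ge1$ we get $\hat\rho(k)=c'\beta^k$ and $\widehat{a^2\rho}(-k)=c''\beta^k$, with constants $c',c''>0$. Therefore, for $p,q\ge1$,
\[
\hat F(q,-p)=c'c''\beta^{p+q},\qquad\hat F(-q,p)=\theta_j^2\,c'c''\beta^{p+q}.
\]
As $\theta_j\neq1$, it follows that $\hat G(q,-p)\ne0$. By lemma \ref{lem:resonance}, the maximal average of $G$ on $K_j$ is positive if $\theta_j$ is rational, and zero otherwise. Thus $\Theta_j$ contains the dense set where $\theta_j$ is rational and $\theta_{1-j}$ is irrational.

{\it Part 5: item (iii), $r=2$ and $d=4$.} The wells will be flat tori bent inside $\T^4$. The bending couples two otherwise independent motions in the function $G$.

We use the analytic coordinates $y\in\T^4$ defined by
\[
x=\Big(y_1-y_2,\ \ y_2,\ \ y_3+\frac{\cos2\pi(y_1+y_2)}{2\pi},\ \ y_4+\frac{\sin2\pi(y_1+y_2)}{2\pi}\Big).
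\]
Let $W=\sin^2\pi y_3+\sin^22\pi y_4$ and $K_j=\{y_3=0,\ y_4=j/2\}$, so that $Z=K_0\cup K_1$. The Euclidean metric induces on $K_j$ the metric
\[
(dy_1-dy_2)^2+dy_2^2+(dy_1+dy_2)^2=2dy_1^2+3dy_2^2 .
\]
Each torus $K_j$ receives its own parameter $\theta_j=(s_1,s_2)\in(0,1)^2$. Put $a_i=a_{s_i}(y_i)$, and let $Y$ be the vector field on $K_j$ given by $\dot y_1=a_1$, $\dot y_2=a_2$. Let $Y_3,Y_4$ be its last two Cartesian components, which are analytic functions of $(y_1,y_2)$. Since $\partial_{y_3}=\partial_{x_3}$ and $\partial_{y_4}=\partial_{x_4}$, the covector dual to $Y$ is
\[
2a_1\,dy_1+3a_2\,dy_2+Y_3\,dy_3+Y_4\,dy_4 .
\]
Take $P=(2,5,0,0)$, so that $P\cdot dx=2dy_1+3dy_2$, and define
\begin{gather*}
2\pi\,\varphi^{(j)}:=2s_1\sin2\pi y_1+3s_2\sin2\pi y_2+Y_3\sin2\pi y_3+(-1)^jY_4\sin2\pi y_4,\\
\varphi:=\varphi^{(0)}\cos^2\pi y_4+\varphi^{(1)}\sin^2\pi y_4,\qquad X:=P+\nabla\varphi .
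\end{gather*}
At the points of $K_j$ we have $d\varphi=d\varphi^{(j)}$, and $P\cdot dx+d\varphi^{(j)}$ is the covector above. Hence $X=Y$ on $K_j$. The potential $V=\frac12\|X\|^2+W$ is real analytic.

The acceleration of an orbit in $K_j$ has a tangential part, with coordinates $\ddot y_i=a_ia_i'$, and a normal part of norm $2\pi(a_1+a_2)^2$. So, on $K_j$,
\[
24\,G=2(a_1a_1')^2+3(a_2a_2')^2+4\pi^2(a_1+a_2)^4 .
\]
In the variables $\vartheta_1,\vartheta_2$ the flow is linear, with frequencies $\omega_i=(1-s_i^2)^{1/2}$. By \eqref{eq:kepler}, all Fourier coefficients of $a_i$, hence of its positive powers, are positive. Terms depending on a single variable do not contribute to $\hat G(q,-p)$ when $p,q\ge1$. Therefore
\[
\hat G(q,-p)=\frac{\pi^2}6\sum_{k=1}^3\binom4k\widehat{a_1^k}(q)\,\widehat{a_2^{4-k}}(-p)>0 .
\]

It remains to give $G$ the same mean on the two tori. By \eqref{eq:moments}, this mean $B$ satisfies
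\begin{align*}
\frac{6B}{\pi^2}&=\omega_1(1+\tfrac52s_1^2)+\omega_2(1+3s_2^2)+\omega_1\omega_2(14+2s_1^2+2s_2^2)\\
&=16-3s_1^2-\tfrac52s_2^2+O(s_1^4+s_2^4).
\end{align*}
As a smooth function of $(s_1^2,s_2^2)$, $B$ has negative partial derivatives near the origin. So there is a compact arc $J\subset(0,1)^2$ on which $B$ is constant, $s_1$ strictly increases and $s_2$ strictly decreases. The ratio $\omega_1/\omega_2$ is continuous and strictly monotone along $J$.

Take $\Theta=J\times J$. By lemma \ref{lem:resonance}, $\Theta_j$ contains all $(\theta_0,\theta_1)$ for which the ratio is rational at $\theta_j$ and irrational at $\theta_{1-j}$. This set is dense, and item (iii) is proved.

{\it Part 6: item (i).} Both conditions are sufficient, by theorem \ref{thm:second}(i) and proposition \ref{prop:comparison}. If $\limsup\lambda_n=+\infty$, item (iii) gives a divergent example. Otherwise choose $\Lambda>\limsup\lambda_n$ and the Lagrangian of item (ii). The accumulation points of $\tilde u_{\tau_n,\delta_n}$ are then the pairwise distinct functions $u^\lambda$, where $\lambda$ runs over the accumulation points of $\lambda_n$. So convergence forces $\lambda_n$ to converge, and convergence to $u^*=u^0$ forces $\lambda_n\to0$.
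\end{proof}

\section{The one-dimensional case}\label{sec:one}

\begin{proof}[Proof of theorem \ref{thm:one}]
If the weak KAM solution is unique modulo constants, the result follows from lemma \ref{lem:apriori} and proposition \ref{prop:limit}(i). We assume from now on that it is not.

{\it Part 1: the continuous problem.} Write $\{p:H(x,p)\le\bar H\}=[p_-(x),p_+(x)]$. The functions $p_\pm$ are continuous, and the subsolutions are the periodic Lipschitz functions with $p_-\le w'\le p_+$ a.e. So $I_\pm:=\pm\int_0^1p_\pm\ge0$. If one of these numbers were zero, $w'$ would be determined. Hence $I_\pm>0$.

Some strict convex combination of $p_-$ and $p_+$ thus has zero mean. It is the derivative of some $w\in C^1(\T)$, and $H(x,w')<\bar H$ outside $\mathcal A:=\{p_-=p_+\}$. Integrating
\[
L(x,v)+\bar H-w'(x)v\ge\bar H-H(x,w'(x))\geq0
\]
shows that every Mather measure projects into $\mathcal A$. For $z\in\mathcal A$ we have $L(z,0)=-\min_pH(z,p)=-\bar H$. Taking $x=y=z$ in \eqref{eq:first} gives $\bar\cL_\tau\le-\tau\bar H$.

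{\it Part 2: monotone configurations.} We use the crossing argument of Aubry and Le Daeron \cite{ALD}. For small $\tau$,
\[
\partial_x\partial_y\cL_\tau=L_{xv}-L_{vv}/\tau<0\quad\text{on }\{|y-x|\le\tau R\}.
\]
Let $x,x'$ be minimizers in \eqref{eq:sol} for $y<y'$. If $x'<x$, the rectangle $[x',x]\times[y,y']$ lies in this strip. Then
\[
\cL_\tau(x',y)+\cL_\tau(x,y')<\cL_\tau(x,y)+\cL_\tau(x',y'),
\]
which contradicts minimality. So the smallest minimizer is a nondecreasing function of $y$. Iterating this function, we obtain a monotone calibrated configuration from any $x_0=x$.

Let $\eta=\eta(\tau)$ be a common modulus of continuity of $p_\pm$ at the scale $\tau R$, and take $\tau$ so small that $\eta<\min(I_-,I_+)$. We claim that
\begin{equation}\label{eq:oned}
\Sigma_N:=\sum_{k=0}^{N-1}\big[\cL_\tau(x_{-k-1},x_{-k})+\tau\bar H\big]\ge\Phi(x_{-N},x)-\eta,\qquad\forall N\geq1 .
\end{equation}
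Suppose that $x_{-k-1}\le x_{-k}$ for all $k$, and let $m=\lfloor x-x_{-N}\rfloor$. Since $L(z,v)+\bar H\ge p_+(z)v$,
\[
\Sigma_N\ge\int_{x_{-N}}^xp_+-\eta\,(x-x_{-N})\ge m(I_+-\eta)+\int_{x_{-N}+m}^xp_+-\eta .
\]
The last integral is at least $\Phi(x_{-N},x)$, because $\Phi(x_{-N},\cdot)$ is a periodic subsolution vanishing at $x_{-N}$. This proves \eqref{eq:oned}. The other direction is treated in the same way with $p_-$.

{\it Part 3: conclusion.} For a discrete weak KAM solution $u_\tau$,
\[
\Sigma_N=u_\tau(x)-u_\tau(x_{-N})+N(\bar\cL_\tau+\tau\bar H).
\]
By \eqref{eq:oned} this is bounded below in $N$. With part 1, we get $\bar\cL_\tau=-\tau\bar H$.

By lemma \ref{lem:apriori}(iii), it is enough to prove the convergence for $\delta>0$. Let $u$ be an accumulation point of $\tilde u_{\tau,\delta}$. Let $\nu$ be the occupation measure of rate $\delta$ of a monotone calibrated configuration from $x$. By \eqref{eq:b}, summation by parts and \eqref{eq:oned},
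\[
\tilde u_{\tau,\delta}(x)=\sum_{k\ge0}\tau\delta(1-\tau\delta)^k\,\Sigma_{k+1}\ge\int\Phi(z,x)\,d\nu-\eta .
\]
Lemma \ref{lem:mather} then gives $u\ge u^*$.

On the other hand, taking $x=y=z\in\mathcal A$ in \eqref{eq:sol} gives $\tilde u_{\tau,\delta}(z)\le0$. So $\int u\,d\mu\le0$ for every $\mu\in\cM$. As $u$ is a subsolution, $u(x)\le\int\Phi(z,x)\,d\mu$ for every $\mu\in\cM$, that is, $u\le u^*$.
\end{proof}

\end{document}
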